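# Short Proofs of the Data-Rate Bounds for Single-Symbol ML Decodable Distributed STBCs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi and Kim proved that a Distributed Orthogonal Space-Time Block Code (DOSTBC) with $N$ symbols and $K$ relays occupies at least $\lceil NK/2\rceil$ time slots. They also proved a sharper bound, in four parity cases, for row-monomial DOSTBCs. This paper derives both results directly from the definition of the codes. The first follows from one matrix identity and the second from one incidence count. Neither proof eliminates the noise covariance matrix or distinguishes parities. A separate argument extends the sharper bound to all DOSTBCs, as Yi and Kim conjectured. Lastly, codes meeting this bound are constructed for every $N$ and $K$.

## I. Introduction

In a cooperative network, single-antenna relays provide spatial diversity by forwarding the symbols of a source to a destination. If the $K$ relays take turns, as in the repetition-based strategy [1], Maximum Likelihood (ML) decoding can be done symbol by symbol, but the data-rate is only $1/K$. Yi and Kim [2] introduced the DOSTBCs to raise the data-rate while retaining this decoding property.

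The main results of [2] are two bounds on the length $T$ of a code carrying $N$ symbols. By [2, Theorem 2], every DOSTBC has $T\ge\lceil NK/2\rceil$. By [2, Theorem 4], with its four cases merged into one formula, every row-monomial DOSTBC has

$$T\ \ge\ T_0(N,K):=\max\left(K\left\lceil \frac N2\right\rceil,\ N\left\lceil \frac K2\right\rceil\right).\tag{1}$$

The proofs first translate orthogonality into five families of matrix equations. They then remove the inverse noise covariance matrix from those equations by a cofactor analysis. The second bound needs two more lemmas and a count for each parity case.

Later, Yi and Kim presented the first bound again in [3], with the same elimination step. Harshan and Rajan [4] obtained analogous bounds for row-monomial precoded codes. It was conjectured in [2] that (1) holds without the row-monomial condition, and we know of no earlier proof of this.

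In this paper, we show that the elimination step and the case analysis are both unnecessary. Appendices A and B contain the complete proofs of the two bounds. They are independent of each other and use no auxiliary lemma. As supplements, we prove the conjecture and show that (1) is always attained.

Several ingredients come from earlier work. Comparing coefficients and then ranks is a standard method for orthogonal designs [5]. The closest precedent for Appendix A is [4], which takes the rank of a sum of two Gram matrices of stacked relay matrices, without the covariance matrix. The pairing of columns into Alamouti blocks [6] is due to [2, Lemmas 3 and 4], and Appendix B rederives it from a single cancellation. The count that follows it is the one behind Schönheim's bound for coverings [7].

Section II recalls the system model. Sections III and IV treat the DOSTBCs and the row-monomial DOSTBCs, respectively. Section V gives the construction, and Section VI concludes the paper.

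*Notations:* Vectors are rows. The superscripts $*$, $\mathsf T$, and $H$ stand for conjugation, transposition, and conjugate transposition. The $(k,t)$-th entry of $\mathbf X$ is $[\mathbf X]_{k,t}$, and $[\mathbf A_1;\cdots;\mathbf A_K]$ is a vertical stack of matrices.

## II. System Model

We use the amplify-and-forward model of [2]. The source sends $\mathbf s=[s_1,\cdots,s_N]$. The $k$-th relay receives $\mathbf y_k=h_k\mathbf s+\mathbf n_k$ and forwards $\rho(\mathbf y_k\mathbf A_k+\mathbf y_k^*\mathbf B_k)$ over a channel with gain $f_k$. Here $\rho>0$, and the *associated matrices* $\mathbf A_k$ and $\mathbf B_k$ are fixed and of size $N\times T$. All receiver noises are independent and white, with unit variance.

The destination thus observes $\rho[f_1,\cdots,f_K]\mathbf X$ in noise with covariance matrix $\mathbf R$, where

$$\mathbf X=[h_1\mathbf s\mathbf A_1+h_1^*\mathbf s^*\mathbf B_1;\ \cdots;\ h_K\mathbf s\mathbf A_K+h_K^*\mathbf s^*\mathbf B_K],\tag{2}$$

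$$\mathbf R=\mathbf I+\sum_{k=1}^K\gamma_k\left(\mathbf A_k^H\mathbf A_k+\mathbf B_k^H\mathbf B_k\right),\qquad \gamma_k=|\rho f_k|^2.\tag{3}$$

The data-rate is $N/T$. We write $\mathbf A=[\mathbf A_1;\cdots;\mathbf A_K]$ and $\mathbf B=[\mathbf B_1;\cdots;\mathbf B_K]$. Both have size $NK\times T$.

## III. Distributed Orthogonal Space-Time Block Codes

This section recalls the definition of the codes and then states the first bound.

*Definition 1 ([2]):* The matrix $\mathbf X$ is a DOSTBC if it has the following two properties.

- **D1.1)** Each non-zero entry in row $k$ equals $\epsilon h_ks_n$ (a *non-conjugate* entry) or $\epsilon h_k^*s_n^*$ (a *conjugate* entry), for some $n$ and some $\epsilon\in\{\pm1,\pm\sqrt{-1}\}$.
- **D1.2)** For all values of the symbols and channel gains,
$$\mathbf X\mathbf R^{-1}\mathbf X^H=\mathrm{diag}\Big[\sum_{n}D_{n,1}|h_1s_n|^2,\ \cdots,\ \sum_{n}D_{n,K}|h_Ks_n|^2\Big],\tag{4}$$
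where the $D_{n,k}$ are non-zero and depend only on $f_1,\cdots,f_K$.

An entry of either kind in D1.1 is said to *carry* $s_n$. Since $D_{n,k}\neq0$, every row carries every symbol.

A polynomial in complex variables and their conjugates vanishes identically only if all its coefficients vanish. For fixed $f_1,\cdots,f_K$, we may therefore compare the coefficients of monomials in $h_k,h_k^*,s_n,s_n^*$ on the two sides of (4).

**Theorem 1** ([2, Theorem 2]). *Every DOSTBC satisfies*

$$\frac NT\le\frac{N}{\lceil NK/2\rceil}.$$

*Proof:* See Appendix A. ∎

The idea is to treat the $NK$ products $h_ks_n$ as one vector. Then (4) expresses a non-singular $NK\times NK$ matrix as the sum of two matrices of rank at most $T$. Only the size of $\mathbf R^{-1}$ matters, so there is no need to remove it. The proof uses just one realization of $f_1,\cdots,f_K$. It does not use D1.1, and hence it covers arbitrary complex associated matrices.

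## IV. Row-Monomial Distributed Orthogonal Space-Time Block Codes

This section states the sharper bound, first for the row-monomial codes and then in general.

*Definition 2 ([2]):* A DOSTBC is *row-monomial* if no row of any $\mathbf A_k$ or $\mathbf B_k$ has more than one non-zero entry.

Equivalently, none of the monomials $h_ks_n$ and $h_k^*s_n^*$ occurs twice in $\mathbf X$. A row may still carry $s_n$ twice, once in each form.

**Theorem 2** ([2, Theorem 4]). *Every row-monomial DOSTBC satisfies*

$$\frac NT\le\frac{N}{T_0(N,K)}.$$

*Proof:* See Appendix B. ∎

Table I evaluates this bound. Its last column is the four-case statement of [2].

**Table I. The bound of Theorem 2 for each parity**

| $N$ | $K$ | $K\lceil N/2\rceil$ | $N\lceil K/2\rceil$ | $N/T_0(N,K)$ |
|---|---|---|---|---|
| $2p$ | $2q$ | $2pq$ | $2pq$ | $\frac1q$ |
| $2p+1$ | $2q$ | $2pq+2q$ | $2pq+q$ | $\frac{2p+1}{2pq+2q}$ |
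| $2p$ | $2q+1$ | $2pq+p$ | $2pq+2p$ | $\frac1{q+1}$ |
| $2p+1$ | $2q+1$ | $2pq+2q+p+1$ | $2pq+2p+q+1$ | $\min\left(\frac{2p+1}{2pq+2q+p+1},\frac{2p+1}{2pq+2p+q+1}\right)$ |

The two terms in (1) come from the same count. The code splits into blocks of width one or two, and each block involves as many relays, and as many symbols, as it has columns. Counting by relays gives one term, and counting by symbols gives the other.

A general DOSTBC need not split in this way. However, ranks of skew-symmetric matrices can take the place of the numbers of paired columns. This settles the conjecture in [2, Section IV].

**Theorem 3.** *Every DOSTBC, row-monomial or not, satisfies $T\ge T_0(N,K)$.*

*Proof:* See Appendix C. ∎

Theorem 3 implies Theorems 1 and 2, but their direct proofs are shorter and do not rely on it.

## V. Systematic Construction of Codes Achieving the Upper Bound of the Data-Rate

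Codes of length $T_0(N,K)$ were constructed in [2] when $N$ or $K$ is even. When both are odd, the construction in [2] was confirmed only for $N,K\le9$. The following method recovers the former codes, up to column order, and uses a new pattern for the remaining case. A cell $(k,n)$ of the grid $\{1,\cdots,K\}\times\{1,\cdots,N\}$ stands for relay $k$ and symbol $s_n$.

*Step 1:* If $N$ or $K$ is even, select all squares $\{2i-1,2i\}\times\{2j-1,2j\}$ contained in the grid. Otherwise, select all squares contained in the grid from the two families

$$\{2i-1,2i\}\times\{2j,2j+1\}\quad(i\le j),\qquad\{2i,2i+1\}\times\{2j-1,2j\}\quad(j\le i).$$

*Step 2:* For each selected square $\{k,k+1\}\times\{n,n+1\}$, append two columns which vanish outside rows $k$ and $k+1$, and in those rows equal

$$\begin{bmatrix}h_ks_n&-h_ks_{n+1}\\ h_{k+1}^*s_{n+1}^*&h_{k+1}^*s_n^*\end{bmatrix}.$$

*Step 3:* For each uncovered cell $(k,n)$, append a column whose only non-zero entry is $h_ks_n$, in row $k$.

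**Lemma 1.** *For all $N$ and $K$, these steps produce a row-monomial DOSTBC of length $T_0(N,K)$.*

*Proof:* No cell is covered more than twice. Suppose that $c$ squares are selected, $u$ cells are uncovered, and $d$ cells are covered twice. Then $T=2c+u$ and $4c+u=NK+d$, so

$$2T=NK+u+d.$$

If $N$ or $K$ is even, then $d=0$. Moreover, $u=0$ if both are even, $u=K$ if $N$ is odd, and $u=N$ if $K$ is odd. Thus $T=T_0(N,K)$.

Now let both be odd. Before restriction to the grid, the first family covers the cells with $\lceil k/2\rceil\le\lfloor n/2\rfloor$, that is, those with $k<n$ or with $k=n$ even. The square through such a cell of the grid leaves the grid exactly when $k=K$. The second family behaves symmetrically. Hence the doubly covered cells are the even diagonal cells. The uncovered cells are the odd diagonal cells, the cells $(K,n)$ with $n>K$, and the cells $(k,N)$ with $k>N$. So $u+d=\max(N,K)$, and again $T=T_0(N,K)$.

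A doubly covered cell gives one conjugate and one non-conjugate entry. Therefore the associated matrices are row-monomial and $\mathbf R$ is diagonal. Both columns of a block from Step 2 have the diagonal entry $1+\gamma_k+\gamma_{k+1}$ in $\mathbf R$, and the two rows of the block are orthogonal. This gives (4). Every row carries every symbol, so $D_{n,k}>0$. ∎

For example, $N=K=3$ gives the following code of data-rate $1/2$:

$$\mathbf X=\left[\begin{array}{cc|cc|c|c}h_1s_2&-h_1s_3&0&0&h_1s_1&0\\ h_2^*s_3^*&h_2^*s_2^*&h_2s_1&-h_2s_2&0&0\\0&0&h_3^*s_2^*&h_3^*s_1^*&0&h_3s_3\end{array}\right].$$

## VI. Conclusion

Both data-rate bounds of Yi and Kim follow directly from the orthogonality condition, with the noise covariance matrix left in place. One is a rank comparison and the other is an incidence count. Furthermore, the largest data-rate of a DOSTBC is exactly $N/T_0(N,K)$ for all $N$ and $K$. Allowing correlated noise at the destination therefore does not increase it.

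## Appendix A
### Proof of Theorem 1

Fix $f_1,\cdots,f_K$ and put $\mathbf z=[h_1\mathbf s,\cdots,h_K\mathbf s]$. The rows of $\mathbf X$ add up to $\mathbf z\mathbf A+\mathbf z^*\mathbf B$. Summing all the entries on each side of (4) therefore gives

$$(\mathbf z\mathbf A+\mathbf z^*\mathbf B)\,\mathbf R^{-1}(\mathbf z\mathbf A+\mathbf z^*\mathbf B)^H=\mathbf z\mathbf D\mathbf z^H,$$

where $\mathbf D$ is the $NK\times NK$ diagonal matrix of the non-zero numbers $D_{n,k}$.

The entries $h_ks_nh_l^*s_m^*$ of $\mathbf z^{\mathsf T}\mathbf z^*$ are distinct monomials. They do not occur in the two cross terms on the left, where either all variables are conjugated or none is. Comparing their coefficients yields

$$\mathbf A\mathbf R^{-1}\mathbf A^H+\left(\mathbf B\mathbf R^{-1}\mathbf B^H\right)^{\mathsf T}=\mathbf D.$$

Each summand has rank at most $T$, while $\mathbf D$ has rank $NK$. Hence $T\ge\lceil NK/2\rceil$. ∎

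## Appendix B
### Proof of Theorem 2

Fix $f_1,\cdots,f_K$. Since the associated matrices are row-monomial, $\mathbf R$ in (3) is diagonal with positive diagonal entries. For $k\ne l$, (4) thus reads

$$\sum_{t=1}^T\frac{[\mathbf X]_{k,t}[\mathbf X]_{l,t}^*}{[\mathbf R]_{t,t}}=0.\tag{B.1}$$

Suppose that column $t$ carries $s_n$ in row $k$ and $s_m$ in row $l$. Its term in (B.1) must be cancelled, so another column $t'$ contributes the same monomial. The $h$-factors of this monomial determine which of the two entries are conjugate, and its $s$-factors determine the two symbols up to order. No monomial occurs twice in $\mathbf X$. Hence $n\ne m$, column $t'$ carries $s_m$ in row $k$ and $s_n$ in row $l$, and $t'$ is unique.

Because $s_ns_m^*\ne s_ms_n^*$, the two columns can contribute the same monomial only if one entry of column $t$ is conjugate and the other is not. This holds for any two non-zero entries of a column, so no column has three. The columns with two non-zero entries therefore fall into disjoint pairs $\{t,t'\}$.

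Call each such pair a *block* of width two, and each column with exactly one non-zero entry a block of width one. A block of width $w$ involves exactly $w$ relays and exactly $w$ symbols. Every relay carries all $N$ symbols, at most two per block, so it is involved in at least $\lceil N/2\rceil$ blocks. Consequently,

$$T\ \ge\sum_{\text{blocks}}\text{width}\ =\ \sum_{k=1}^K\#\{\text{blocks involving relay }k\}\ \ge\ K\left\lceil\frac N2\right\rceil.$$

Exchanging relays and symbols in this count gives $T\ge N\lceil K/2\rceil$. ∎

## Appendix C
### Proof of Theorem 3

We use two textbook facts [8]. A complex matrix with $\mathbf M^{\mathsf T}=-\mathbf M$ has even rank. For matrices $\mathbf A$ and $\mathbf B$ with $T$ columns, Sylvester's inequality states that $\operatorname{rank}\mathbf A+\operatorname{rank}\mathbf B-\operatorname{rank}(\mathbf A\mathbf B^H)\le T$.

First, we derive orthogonality relations. For $k\ne l$, compare the coefficients of $h_kh_l^*$, $h_k^*h_l$, and $h_kh_l$ in the $(k,l)$-th entry of (4). This gives

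$$\mathbf A_k\mathbf R^{-1}\mathbf A_l^H=\mathbf 0,\qquad\mathbf B_k\mathbf R^{-1}\mathbf B_l^H=\mathbf 0,\qquad\mathbf s\mathbf A_k\mathbf R^{-1}\mathbf B_l^H\mathbf s^{\mathsf T}=0\tag{C.1}$$

for all $\mathbf s$ and all $\gamma_1,\cdots,\gamma_K\ge0$. (If (4) is assumed only for almost all channel gains, the same follows by continuity.)

At $\gamma_1=\cdots=\gamma_K=0$ we have $\mathbf R=\mathbf I$. Hence $\mathbf A_k\mathbf A_l^H=\mathbf B_k\mathbf B_l^H=\mathbf 0$ for $k\neq l$, and

$$\mathbf M_{k,l}:=\mathbf A_k\mathbf B_l^H$$

is skew-symmetric. By D1.1, the $2N$ rows of $\mathbf A_k$ and $\mathbf B_k$ have disjoint supports, so $\mathbf M_{k,k}=\mathbf 0$. It follows that every $r_{k,l}:=\operatorname{rank}\mathbf M_{k,l}$ is even. It also follows that the rows of $\mathbf A$ are mutually orthogonal, as are those of $\mathbf B$.

At the same point, the right derivative of $\mathbf R^{-1}$ with respect to $\gamma_i$ is $-(\mathbf A_i^H\mathbf A_i+\mathbf B_i^H\mathbf B_i)$. Differentiating the first equation of (C.1) gives

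$$\mathbf A_k\mathbf A_i^H\mathbf A_i\mathbf A_l^H+\mathbf M_{k,i}\mathbf M_{l,i}^H=\mathbf 0.$$

The first term vanishes because $i$ differs from at least one of $k$ and $l$. Thus $\mathbf M_{k,i}\mathbf M_{l,i}^H=\mathbf 0$. The second equation of (C.1) likewise gives $\mathbf M_{i,k}^H\mathbf M_{i,l}=\mathbf 0$, which becomes $\mathbf M_{i,l}\mathbf M_{i,k}^H=\mathbf 0$ by transposition and skew-symmetry. So, when either index is held fixed, the matrices $\mathbf M_{k,l}$ have mutually orthogonal row spaces.

Next, we assign a weight to each relay-symbol pair. Let $a_{k,n}$ be $1$ if row $n$ of $\mathbf A_k$ is non-zero and $0$ otherwise, and define $b_{k,n}$ from $\mathbf B_k$ in the same way. Then $a_{k,n}+b_{k,n}\ge1$. Let $\pi_{k,l}(n)$ be the squared length of the orthogonal projection of the $n$-th standard unit vector onto the row space of $\mathbf M_{k,l}$. Taking the trace of the projection gives $\sum_n\pi_{k,l}(n)=r_{k,l}$.

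If $a_{k,n}=0$ or $b_{l,n}=0$, then row $n$ and column $n$ of the skew-symmetric matrix $\mathbf M_{k,l}$ both vanish, so $\pi_{k,l}(n)=0$. Together with Bessel's inequality, this gives

$$\sum_l\pi_{k,l}(n)\le a_{k,n},\qquad\sum_l\pi_{l,k}(n)\le b_{k,n}.\tag{C.2}$$

Define

$$w_{k,n}=a_{k,n}+b_{k,n}-\frac12\sum_l\big(\pi_{k,l}(n)+\pi_{l,k}(n)\big).$$

The blocks of $\mathbf A\mathbf B^H$ are the $\mathbf M_{k,l}$, so its rank is at most $\sum_{k,l}r_{k,l}$. By Sylvester's inequality,

$$\sum_{k,n}w_{k,n}=\operatorname{rank}\mathbf A+\operatorname{rank}\mathbf B-\sum_{k,l}r_{k,l}\ \le\ T.\tag{C.3}$$

Lastly, we sum the weights in two ways. By (C.2), each $w_{k,n}$ is at least $1/2$. For fixed $k$, the sum $\sum_nw_{k,n}$ is an integer because all the $r_{k,l}$ are even. It is therefore at least $\lceil N/2\rceil$.

For fixed $n$, put $a=\sum_ka_{k,n}$ and $b=\sum_kb_{k,n}$, so that $a+b\ge K$. By (C.2), $\sum_{k,l}\pi_{k,l}(n)\le\min(a,b)$, and hence

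$$\sum_kw_{k,n}=a+b-\sum_{k,l}\pi_{k,l}(n)\ \ge\ \max(a,b)\ \ge\ \left\lceil\frac K2\right\rceil.$$

Inserting these two estimates into (C.3) gives $T\ge K\lceil N/2\rceil$ and $T\ge N\lceil K/2\rceil$. ∎
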